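\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\define}[1]{\textsf{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the torsion theorem for Pryms of bielliptic Picard curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laga and Shnidman determined the seven groups that occur as the rational torsion subgroup of the Prym surface $P$ of a curve $y^3=x^4+ax^2+b$ over $\Q$. We give a short proof of their theorem, which needs neither the quaternionic multiplication on $P$ nor a computer. The Galois group rescales a quadratic form on the Tate modules of $P$, and this form is anisotropic at $2$ and $3$. We deduce that a single element of the inertia group at $3$ moves every torsion point outside $P[6]$.
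\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f(x)=x^4+ax^2+b\in\Q[x]$ have four distinct roots. Following Laga and Shnidman \cite{LS}, we call the smooth plane quartic
\[
C\colon y^3=x^4+ax^2+b
\]
a \define{bielliptic Picard curve}. The involution $\tau(x,y)=(-x,y)$ acts on the Jacobian $J$ of $C$, and the \define{Prym surface} of $C$ is the abelian surface $P=\ker(1+\tau)\subset J$. The purpose of this paper is to determine the possible groups $P(\Q)_{\tors}$ by a short and direct argument.

\subsection{Rational torsion subgroups}
We give a new proof of the following result \cite[Theorem 1.1]{LS}.

\begin{theorem}[Laga--Shnidman]\label{thm:main}
For every bielliptic Picard curve over $\Q$, the group $P(\Q)_{\tors}$ is isomorphic to one of
\[
0,\quad \Z/2\Z,\quad \Z/3\Z,\quad \Z/6\Z,\quad (\Z/2\Z)^2,\quad (\Z/3\Z)^2,\quad \Z/6\Z\times\Z/3\Z.
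\]
Each of these seven groups is the full rational torsion subgroup of infinitely many such surfaces $P/\Q$, pairwise non-isomorphic over $\Qbar$.
\end{theorem}

The hard part of Theorem \ref{thm:main} is that $P(\Q)_{\tors}$ is killed by $6$. We show that this holds for a local reason.

\begin{theorem}\label{thm:local}
Every torsion point of $P$ defined over the maximal unramified extension of $\Q_3$ is killed by $6$.
\end{theorem}

\subsection{Methods}
The surface $P$ has an automorphism $\rho$ of order $3$ and a polarization of type $(1,2)$, with Riemann form $\langle\ ,\ \rangle$. Our main tool is the quadratic form
\[
q(\xi)=\langle \xi,\rho\xi\rangle .
\]
On the Tate module $T_\ell P$, the Galois group multiplies $q$ by an explicit character. For $\ell=2,3$, completing the square shows that $q$ is anisotropic, and that an element fixing a point of order $\ell^2$ must have multiplier $1$ modulo $\ell^2$. We choose an element $\sigma$ of the inertia group at $3$ whose multipliers violate both congruences. Then $\sigma$ fixes no point of order $4$ or $9$, and in particular its characteristic polynomial $F\in\Z[X]$ has $F(1)\neq0$. On the other hand $\sigma$ anticommutes with $\rho-\rho^2$, so $F$ is even, and this forces $|F(1)|\le4$. Hence $\sigma$ fixes no point of prime order $\ell\ge5$ either. What is left is $P(\Q)[6]$, which we handle with explicit divisors on $C$.

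Besides textbook facts about curves, abelian varieties and Prym varieties, we quote three classical results. They are Grothendieck's theorem on the characteristic polynomials of inertia, Euler's solution of $v^2=u^3+1$, and (only to count isomorphism classes) the finiteness theorem of Narasimhan and Nori. Each is stated where it is used. No result of \cite{LS} or \cite{LSSV} is assumed.

\subsection{Previous results}
The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{LS}. There, points of order $9$ and of prime order $\ell\geq5$ are excluded using the quaternionic multiplication on $P$ and the Galois action on it. These are obtained in \cite[\S\S3--6]{LS} from a Torelli theorem, Shimura curves and a pencil of genus $3$ curves. They are then combined with results of Laga, Schembri, Shnidman and Voight \cite{LSSV}, tables of abelian surfaces over $\F_2$ and $\F_3$, and a theorem of Lorenzini on N\'eron models. Points of order $4$ need a separate argument, involving bitangents, bigonal duality and isogenies of CM elliptic curves. Here all of this is replaced by \S\ref{subsec:form} and \S\ref{sec:classify}. General bounds for torsion in the presence of quaternionic multiplication were proved by Clark--Xarles \cite{CX} and in \cite{LSSV}, but they do not exclude $\Z/4\Z$ or $(\Z/2\Z)^2\times\Z/3\Z$.

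Several of our ingredients are borrowed. The eigenvalue calculation in \S\ref{subsec:basic} and the divisors of order $2$ and $3$ in \S\ref{sec:six} come from \cite[\S2.5, \S7.1, \S7.2]{LS}, where the description of $P[2]$ is attributed to Adam Morgan. Our examples are special members of the families in \cite[\S7]{LS}, chosen so that the torsion can be determined exactly. The exclusion of $(\Z/2\Z)^2\times\Z/3\Z$ in \cite[\S8.2]{LS} also ends with Euler's curve, which we reach without parametrizing families or passing to the dual surface.

The Hermitian form underlying $q$ is standard in the theory of unitary Shimura varieties, and it is mentioned in that role in \cite[\S4.2]{LS}. The normal form in Lemma \ref{lem:normalform} is the norm form of the quaternion order studied there. Our use of it is similar in spirit to Jordan's analysis of isogeny characters at the ramified primes of a quaternion algebra \cite{Jordan}. The idea of bounding torsion through the action of inertia on the Tate module appears in the work of Lenstra and Oort \cite{LO}.

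\subsection{Structure of paper}
In \S\ref{sec:prym} we introduce the form $q$ and compute it at $2$ and $3$. In \S\ref{sec:six} we study $P(\Q)[6]$ and write down the infinite families. In \S\ref{sec:classify}, we prove Theorem \ref{thm:local} using only \S\ref{sec:prym}, and then deduce Theorem \ref{thm:main}.

\subsection{Notation and conventions}\label{subsec:notation}
\begin{itemize}
\item We view $\Qbar$ inside $\CC$, and $\Gal_\Q=\Gal(\Qbar/\Q)$ acts on the left. Unless we say otherwise, squares and cubes are taken in $\Q$.
\item We put $\omega=e^{2\pi i/3}$ and define $\chi\colon\Gal_\Q\to\{\pm1\}$ by $\sigma(\omega)=\omega^{\chi(\sigma)}$. The $\ell$-adic cyclotomic character is $\varepsilon_\ell$.
\item We write $N$ and $\Tr$ for the norm and trace on $\Z[\omega]$ and $\Z_\ell[\omega]$. For $z\in\Z_2[\omega]$, the norm $N(z)$ is odd unless $2\mid z$, in which case $4\mid N(z)$. For $z\in\Z_3[\omega]$, we have $N(z)\equiv1\bmod 3$ unless $\sqrt{-3}\mid z$, in which case $3$ divides $N(z)$ and $\Tr(z)$.
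\item We put $d=a^2/4-b$, so that $f=(x^2+a/2)^2-d$. The roots of $f$ are distinct exactly when $bd\neq0$.
\end{itemize}

\section{The Prym surface and its quadratic form}\label{sec:prym}

\subsection{Basic definitions}\label{subsec:basic}
Being a smooth plane quartic, $C$ has genus $3$ and is not hyperelliptic. Thus linearly equivalent effective divisors of degree $2$ on $C$ are equal. There is a single point $\infty$ at infinity. The quotient of $C$ by $\tau$ is the elliptic curve
\[
E\colon v^2=u^3+d,\qquad\text{with quotient map}\quad \pi(x,y)=(y,\,x^2+a/2).
\]
The four branch points of $\pi$ are the origin $\pi(\infty)$ and the points $(t,a/2)$ with $t^3=b$.

We recall the standard properties of a ramified double cover \cite[\S\S1--3]{MumfordPrym}, \cite[Chapter 12]{BL}. The pullback $\pi^*\colon E\to J$ is injective, $\pi_*\pi^*=2$ and $\pi^*\pi_*=1+\tau$. The group $P=\ker\pi_*$ is an abelian surface, on which the principal polarization of $J$ induces a polarization of type $(1,2)$. The sum map $P\times E\to J$ is an isogeny of degree $4$.

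The automorphism $\rho(x,y)=(x,\omega y)$ of $C$ commutes with $\tau$. It therefore acts on $P$, by pushing forward divisors, and it preserves the polarization. We have $1+\rho+\rho^2=0$, because $C/\langle\rho\rangle$ is the $x$-line. Put $\theta=\rho-\rho^2$, so that $\theta^2=-3$. For $\sigma\in\Gal_\Q$, the definition of $\rho$ gives
\begin{equation}\label{eq:commute}
\rho\sigma=\sigma\rho^{\chi(\sigma)}\qquad\text{and}\qquad\theta\sigma=\chi(\sigma)\,\sigma\theta\qquad\text{on }P(\Qbar).
\end{equation}
The regular differentials on $C$ have basis $dx/y$, $dx/y^2$, $x\,dx/y^2$, and the first two span the $(-1)$-eigenspace of $\tau$. Hence $\rho$ has eigenvalues $\omega$ and $\omega^{-1}$ on the tangent space of $P$ at the origin.

\subsection{The quadratic form \texorpdfstring{$q$}{q}}\label{subsec:form}
Let $\Lambda=H_1(P(\CC),\Z)$. With $\omega$ acting as $\rho$, this is a free $\Z[\omega]$-module of rank $2$. The Riemann form $\langle\ ,\ \rangle\colon\Lambda\times\Lambda\to\Z$ of the polarization is alternating and $\rho$-invariant. We define
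\[
q(\xi)=\langle\xi,\rho\xi\rangle,
\]
and extend both forms to the Tate modules $T_\ell=T_\ell P=\Lambda\otimes\Z_\ell$.

\begin{lemma}\label{lem:multiplier}
For $\sigma\in\Gal_\Q$ and $\xi\in T_\ell$, we have $q(\sigma\xi)=\chi(\sigma)\varepsilon_\ell(\sigma)\,q(\xi)$.
\end{lemma}

\begin{proof}
On $T_\ell$ the Riemann form is, up to sign, the Weil pairing of the polarization \cite[\S24]{MumfordAV}, so $\sigma$ multiplies it by $\varepsilon_\ell(\sigma)$. By \eqref{eq:commute},
\[
q(\sigma\xi)=\langle\sigma\xi,\sigma\rho^{\chi(\sigma)}\xi\rangle=\varepsilon_\ell(\sigma)\langle\xi,\rho^{\chi(\sigma)}\xi\rangle .
\]
It remains to note that $\langle\xi,\rho^{-1}\xi\rangle=\langle\rho\xi,\xi\rangle=-q(\xi)$.
\end{proof}

\begin{lemma}\label{lem:normalform}
For $\ell\in\{2,3\}$, there is an isomorphism $T_\ell\simeq\Z_\ell[\omega]^2$ under which $q$ becomes a unit multiple of $(z,w)\mapsto N(z)-2N(w)$.
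\end{lemma}

\begin{proof}
Define $h\colon\Lambda\times\Lambda\to\Z[\omega]$ by $h(\xi,\eta)=\langle\xi,\rho\eta\rangle-\omega\langle\xi,\eta\rangle$. Since $\rho^2=-1-\rho$, we have
\begin{align*}
h(\rho\xi,\eta)&=\langle\xi,\eta\rangle-\omega\langle\xi,\rho^2\eta\rangle=\omega\,h(\xi,\eta),\\
h(\eta,\xi)&=-\langle\xi,\rho^2\eta\rangle+\omega\langle\xi,\eta\rangle=\overline{h(\xi,\eta)}.
\end{align*}
So $h$ is a Hermitian form with $h(\xi,\xi)=q(\xi)$.

We claim that $\det h=-2$. By the definition of $h$, the dual lattices of $\Lambda$ for $h$ and for $\langle\ ,\ \rangle$ coincide. The index of $\Lambda$ in the first is $(\det h)^2$. Its index in the second is $4$, since the polarization has type $(1,2)$. Thus $\det h=\pm2$. To find the sign, identify $\Lambda\otimes\R$ with the tangent space of $P(\CC)$, on which $\xi\mapsto\langle\xi,i\xi\rangle$ is definite. If $\xi$ is an eigenvector of $\rho$ with eigenvalue $\omega^{\pm1}$, then $q(\xi)=\pm\frac{\sqrt3}{2}\langle\xi,i\xi\rangle$. Both eigenvalues occur, so $h$ is indefinite and the claim follows.

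Choose a $\Z[\omega]$-basis $e_1,e_2$ of $\Lambda$, and put $m=q(e_1)$, $m'=q(e_2)$ and $c=h(e_2,e_1)$. The claim says that $N(c)=mm'+2$. A norm is never $2$ modulo $3$ or modulo $4$, so $mm'$ is divisible by neither $3$ nor $4$. After swapping $e_1$ and $e_2$ if necessary, $m$ is prime to $6$. Now
\[
m\,q(ze_1+we_2)=N(mz+cw)-2N(w),
\]
and we take $mz+cw$ and $w$ as coordinates on $T_\ell$.
\end{proof}

\begin{lemma}\label{lem:congruence}
Let $\ell\in\{2,3\}$ and $\xi\in T_\ell\setminus\ell T_\ell$. Then $q(\xi)\neq0$, and
\[
q(\xi')/q(\xi)\in1+\ell^2\Z_\ell\qquad\text{for all }\xi'\in\xi+\ell^2T_\ell .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:normalform}, we may assume that $q(z,w)=N(z)-2N(w)$. Write $\xi=(z,w)$ and $\xi'=\xi+\ell^2(z',w')$. Then
\[
q(\xi')\equiv q(\xi)+\ell^2B \pmod{\ell^4},\qquad\text{where }B=\Tr\bigl(z\overline{z'}-2w\overline{w'}\bigr).
\]
If $q(\xi)$ is a unit, we are done. So suppose that $\ell\mid q(\xi)$. It suffices to show that $q(\xi)$ has valuation $1$ and that $\ell\mid B$.

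If $\ell=2$, then $2\mid z$, so $w$ is a unit. Hence $q(\xi)\equiv2\bmod4$ and $B$ is even.

If $\ell=3$, then $q\equiv N(z)+N(w)\bmod 3$, and each norm is $0$ or $1$ modulo $3$. So $q$ is divisible by $3$ exactly on $\sqrt{-3}\,T_3$. Thus $\xi=\sqrt{-3}\,\xi_0$, which gives $3\mid B$. Moreover $\xi_0\notin\sqrt{-3}\,T_3$, so $q(\xi)=3q(\xi_0)$ has valuation $1$.
\end{proof}

\section{Rational \texorpdfstring{$6$}{6}-torsion points}\label{sec:six}

\subsection{\texorpdfstring{$2$}{2}-torsion}

\begin{lemma}\label{lem:two}
The group $P(\Q)[2]$ has order $4$, $2$ or $1$ according as both, exactly one, or neither of the following conditions holds:
\begin{enumerate}
\item $d$ is a cube;
\item $b=t^3$ for some $t\in\Q$, and $(t,a/2)\in2E(\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of the $16$ points $S\in E(\Qbar)$ for which $2S$ is a branch point of $\pi$. For $S\in\Sigma$, let $R\in C(\Qbar)$ be the point above $2S$, and put
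\[
\phi(S)=[R-\infty]-\pi^*S\in J(\Qbar).
\]
This class is killed by $\pi_*$ and fixed by $\tau$. Since $\tau=-1$ on $P$, it lies in $P[2]$.

Suppose that $\phi(S)=\phi(S')$, so that $[R-R']=\pi^*(S-S')$. Adding $[2R'-2\infty]=\pi^*(2S')$, we find that $R+R'$ is linearly equivalent to the fibre of $\pi$ above $S+S'$. It is therefore equal to that fibre, so $R'=\tau R=R$. Then $S=S'$, as $\pi^*$ is injective.

Hence $\phi\colon\Sigma\to P[2]$ is a Galois-equivariant bijection. It follows that $|P(\Q)[2]|$ is the product of $|E(\Q)[2]|$ and the number of branch points lying in $2E(\Q)$. The first factor is $2$ if (1) holds and $1$ otherwise. The second is $2$ if (2) holds and $1$ otherwise.
\end{proof}

\subsection{\texorpdfstring{$3$}{3}-torsion}

\begin{lemma}\label{lem:three}
Let $H=P(\Q)[3]$.
\begin{enumerate}
\item We have $|H|\le9$. If $|H|=9$, then $f$ splits over $\Q(\omega)$.
\item If $H\neq0$, then $b$ or $d$ is a square.
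\item If $f$ has a rational root, then $H\neq0$. If $f$ splits over $\Q$, then $|H|=9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\theta^2=-3$, the kernel $P[\theta]$ is a subgroup of $P[3]$ of order $9$. For each root $\gamma$ of $f$, the class $D_\gamma=[(\gamma,0)-(-\gamma,0)]$ is negated by $\tau$ and fixed by $\rho$, so it lies in $P[\theta]$. These four classes are distinct: if $D_\gamma=D_\delta$, then $(\gamma,0)+(-\delta,0)=(\delta,0)+(-\gamma,0)$ as divisors, so $\gamma=\delta$. Write the roots of $f$ as $\pm\alpha,\pm\beta$. As $D_{-\gamma}=-D_\gamma$, the classes $D_\alpha,D_\beta$ form an $\F_3$-basis of $P[\theta]$. The Galois action is given by $\sigma D_\gamma=D_{\sigma\gamma}$.

(1) Put $H_+=H\cap P[\theta]$ and $H_-=\theta H$, so that $|H|=|H_+||H_-|$. Both are subgroups of $P[\theta]$. The Galois group acts trivially on $H_+$, and through $\chi$ on $H_-$ by \eqref{eq:commute}. Hence $H_+\cap H_-=0$ and $|H|\le9$. If equality holds, then $\ker\chi$ acts trivially on $P[\theta]=H_+\oplus H_-$, so it fixes every root of $f$.

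(2) If $H\neq0$, then $H_+$ or $H_-$ contains a Galois-stable line. After renaming the roots, this line is spanned by $D_\alpha$ or by $D_\alpha+D_\beta$. In the first case every $\sigma\in\Gal_\Q$ sends $\alpha$ to $\pm\alpha$, so $d=(\alpha^2+a/2)^2$ is a square. In the second case every $\sigma$ sends $\{\alpha,\beta\}$ to itself or to $\{-\alpha,-\beta\}$, so $b=(\alpha\beta)^2$ is a square.

(3) This follows from (1) and the fact that $D_\gamma$ is rational when $\gamma$ is.
\end{proof}

\subsection{Eliminating a group of order \texorpdfstring{$12$}{12}}
We use Euler's theorem that every rational solution of $v^2=u^3+1$ has $u\in\{-1,0,2\}$; see \cite{Euler} or \cite[Table 1, curve 36A1]{Cremona}.

\begin{proposition}\label{prop:twelve}
If $|P(\Q)[2]|=4$, then $P(\Q)[3]=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:two}, we have $d=s^3$ and $b=t^3$ with $s,t\in\Q^\times$, and $(t,a/2)=2(u,v)$ for some $(u,v)\in E(\Q)$. The duplication formula $t=(u^4-8s^3u)/(4v^2)$ and the equation $v^2=u^3+s^3$ give
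\[
t+\omega s=\left(\frac{u^2+2\omega su-2\omega^2s^2}{2v}\right)^2 .
\]
Taking norms to $\Q$, we see that $t^2-st+s^2$ is a square.

Suppose that $P(\Q)[3]\neq0$. By Lemma \ref{lem:three}(2), either $b$ or $d$ is a square. Put $r=s/t$ in the first case and $r=t/s$ in the second. Then $r^2-r+1$ is a square. So is $r^3+1$, which equals $a^2/(4b)$ or $a^2/(4d)$ respectively. As $r\neq0$, Euler's theorem gives $r\in\{-1,2\}$. But then $r^2-r+1=3$, a contradiction.
\end{proof}

\subsection{Infinite families}
On the elliptic curve $v^2=u^3+8$, the point $Q=(1,3)$ satisfies $2Q=(-7/4,-13/8)$, so it has infinite order by the Nagell--Lutz theorem. For $n\geq1$, write $2nQ=(t_n,v_n)$. The numbers $t_n$ are distinct, and they are nonzero because $8$ is not a square.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c|c}
 & $G$ & $f$ & $b$ & $d$\\ \hline
1 & $0$ & $x^4+4nx^2+2$ & $2$ & $4n^2-2$\\
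2 & $\Z/2\Z$ & $(x^2+n)^2+1$ & $n^2+1$ & $-1$\\
3 & $\Z/3\Z$ & $(x^2-1)(x^2-2n)$ & $2n$ & $(2n-1)^2/4$\\
4 & $(\Z/3\Z)^2$ & $(x^2-1)(x^2-4n^2)$ & $4n^2$ & $(4n^2-1)^2/4$\\
5 & $\Z/6\Z$ & $(x^2-n^2)(x^2-n^2-2)$ & $n^2(n^2+2)$ & $1$\\
6 & $\Z/6\Z\times\Z/3\Z$ & $\bigl(x^2-(n+\frac1{2n})^2\bigr)\bigl(x^2-(n-\frac1{2n})^2\bigr)$ & $(n^2-\frac1{4n^2})^2$ & $1$\\
7 & $(\Z/2\Z)^2$ & $(x^2+v_n)^2-8$ & $t_n^3$ & $8$
\end{tabular}
\medskip
\caption{Seven families of curves $y^3=f(x)$, indexed by odd integers $n\geq1$.}
\label{table}
\end{table}

In each row of Table \ref{table} we have $bd\neq0$, and $d/b$ takes infinitely many values as $n$ runs over the positive odd integers.

\begin{proposition}\label{prop:families}
For each row of Table \ref{table} and each odd $n\ge1$, we have $P(\Q)[6]\simeq G$.
\end{proposition}

\begin{proof}
We first apply Lemma \ref{lem:three} to rows 1--6. In rows 1 and 2, each of $b$ and $d$ is $2$ or $3$ modulo $4$. So neither is a square, and $P(\Q)[3]=0$. In rows 3 and 5, $f$ has a rational root and also a real irrational root, namely $\sqrt{2n}$ or $\sqrt{n^2+2}$. The latter is not in $\Q(\omega)$, so $|P(\Q)[3]|=3$. In rows 4 and 6, $f$ splits over $\Q$, so $|P(\Q)[3]|=9$.

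Next we apply Lemma \ref{lem:two}. In rows 1--4, the $2$-adic valuations of $(b,d)$ are $(1,1)$, $(1,0)$, $(1,-2)$ and $(2,-2)$. So $b$ is not a cube, and $d$ is a cube only in row 2. This gives the stated $2$-torsion. In rows 5 and 6, $d$ is a cube, so $P(\Q)[2]$ is nontrivial, and it has order $2$ by Proposition \ref{prop:twelve}.

In row 7 we have $a/2=v_n$, so both conditions of Lemma \ref{lem:two} hold. Thus $|P(\Q)[2]|=4$, and $P(\Q)[3]=0$ by Proposition \ref{prop:twelve}.
\end{proof}

To tell these surfaces apart, we use the theorem of Narasimhan and Nori \cite{NN}: an abelian variety over an algebraically closed field has only finitely many principal polarizations up to automorphism. By the classical Torelli theorem, it is therefore the Jacobian of only finitely many curves up to isomorphism.

\begin{lemma}\label{lem:finite}
The isomorphism class of the unpolarized abelian surface $P_{\Qbar}$ determines $d/b$ up to finitely many possibilities.
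\end{lemma}

\begin{proof}
We work over $\Qbar$, where the isomorphism class of $E$ does not depend on $f$. As $J$ is a quotient of $P\times E$ by a subgroup of order $4$, a given $P$ leaves finitely many possibilities for $J$, hence for $C$. Since $\Aut(C)$ is finite, it also leaves finitely many for the cover $C\to C/\langle\rho\rangle\simeq\PP^1$. The branch points of this cover are $\infty$ and the roots $\pm\alpha,\pm\beta$ of $f$, and $(\alpha-\beta)/(\alpha+\beta)$ is a cross-ratio of four of them. So there are finitely many possibilities for $\alpha/\beta$, and hence for $d/b=\frac14(\alpha/\beta-\beta/\alpha)^2$.
\end{proof}

\section{Classifying rational torsion}\label{sec:classify}

Fix an embedding $\Qbar\hookrightarrow\Qbar_3$, and let $I\subset\Gal_\Q$ be the corresponding inertia group. Since $3$ is totally ramified in $\Q(\mu_9)$, we may choose
\[
\sigma\in I\qquad\text{with}\qquad\varepsilon_3(\sigma)\equiv2\pmod 9 .
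\]
Then $\chi(\sigma)=-1$. Moreover $\varepsilon_2(\sigma)=1$, because $\varepsilon_2$ is unramified at $3$. We keep this $\sigma$ throughout the section.

\subsection{Eliminating points of order \texorpdfstring{$4$ and $9$}{4 and 9}}

\begin{proposition}\label{prop:fournine}
The element $\sigma$ fixes no point of order $4$ or $9$ in $P(\Qbar)$.
\end{proposition}

\begin{proof}
Let $\ell\in\{2,3\}$. A fixed point of order $\ell^2$ in $P[\ell^2]=T_\ell/\ell^2T_\ell$ lifts to a vector $\xi\in T_\ell\setminus\ell T_\ell$ with $\sigma\xi\in\xi+\ell^2T_\ell$. By Lemmas \ref{lem:multiplier} and \ref{lem:congruence},
\[
-\varepsilon_\ell(\sigma)=q(\sigma\xi)/q(\xi)\equiv1\pmod{\ell^2}.
\]
This says that $-1\equiv1\bmod4$ if $\ell=2$, and that $-2\equiv1\bmod9$ if $\ell=3$. Both are false.
\end{proof}

\subsection{Eliminating points of prime order \texorpdfstring{$\ell\geq5$}{at least 5}}
We use the following theorem of Grothendieck \cite[3.5, 3.6 and 4.3]{SGA7}. Let $A$ be any abelian variety over $\Q_p$, and let $g$ lie in the inertia group of $\Q_p$. Then for $\ell\neq p$, the characteristic polynomial of $g$ on $T_\ell A$ lies in $\Z[X]$ and is independent of $\ell$, and its roots are roots of unity.

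\begin{proposition}\label{prop:large}
The element $\sigma$ fixes no point of prime order $\ell\ge5$ in $P(\Qbar)$.
\end{proposition}

\begin{proof}
Let $F\in\Z[X]$ be the common characteristic polynomial of $\sigma$ on the modules $T_\ell$ with $\ell\neq3$. If $F(1)=0$, then $\sigma$ fixes a vector of $T_2\setminus2T_2$, hence a point of order $4$. So $F(1)\neq0$ by Proposition \ref{prop:fournine}.

By \eqref{eq:commute}, we have $\theta\sigma\theta^{-1}=-\sigma$ on $T_2\otimes\Q$. Hence $F(X)=F(-X)$, and so $F(X)=(X^2-\zeta)(X^2-\zeta')$ for some roots of unity $\zeta,\zeta'$. Therefore
\[
0<|F(1)|=|1-\zeta|\,|1-\zeta'|\le4 .
\]
For $\ell\ge5$, the determinant of $1-\sigma$ on $P[\ell]$ is $F(1)\bmod\ell$, which is thus nonzero.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:local}}
By Propositions \ref{prop:fournine} and \ref{prop:large}, every torsion point fixed by $\sigma$ has order dividing $6$. Since $\sigma\in I$, this proves Theorem \ref{thm:local}.

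In particular, $P(\Q)_{\tors}=P(\Q)[6]\simeq(\Z/2\Z)^j\times(\Z/3\Z)^k$ for some $j,k\geq0$. Lemmas \ref{lem:two} and \ref{lem:three} give $j,k\le2$, and Proposition \ref{prop:twelve} gives $k=0$ when $j=2$. This leaves exactly the seven groups of Theorem \ref{thm:main}. By Proposition \ref{prop:families}, each of them is the full rational torsion subgroup of every surface in one row of Table \ref{table}. In each row $d/b$ takes infinitely many values, so by Lemma \ref{lem:finite} these surfaces fall into infinitely many $\Qbar$-isomorphism classes. This proves Theorem \ref{thm:main}. \qed

\end{document}
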